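# Fundamental Limits of Quantized CDF-Based Scheduling: The Exact Cost of $L$-Level Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine how much multi-user diversity can be guaranteed when each user reports one of $L$ symbols per slot, silence included. For every $L\ge2$ the answer is a constant $\Gamma_L$, the eigenvalue of a moving arithmetic mean of moving geometric means. For any number of users with arbitrary independent fading, we construct an $L$-level scheduler that gives every user at least $\Gamma_L$ times its throughput under a given full-feedback index scheduler. For cumulative distribution function (CDF)-based scheduling, all channel access ratios are preserved exactly. No larger factor is possible, even for identically distributed users, so heterogeneity costs nothing in the worst case. The average number of reports is at most $-\ln(1-\Gamma_L)$, which is also optimal. The constant $\Gamma_2\approx0.7454$ is the Hill–Kertz constant, and this case follows from the recently proved order-selection prophet inequality. The cases $L\ge3$ are new.

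## I. Introduction

An opportunistic scheduler must learn which user has a good channel. CDF-based scheduling (CS) [1] compares the users' CDF values, while the scheduler of Liu *et al.* [2] compares their offset rates. Both can meet prescribed channel access ratios (CARs). Jin, Jung, and Leung [3] analyzed CS and showed that a common threshold reduces the average number of reports to at most $-\ln p$, at a relative throughput loss of at most $p$. Each of those reports is a real number, and no converse was given.

Real feedback channels have finite alphabets. Gesbert and Alouini [4] asked how much feedback multi-user diversity is worth. Sanayei and Nosratinia [5] showed that one bit preserves the capacity growth in Rayleigh fading. The same problem arises in auctions. Blumrosen, Nisan, and Segal [6] used staggered thresholds, characterized the optimal mechanisms for two bidders or one bit, and proved an $O(L^{-2})$ loss for a fixed number of bidders.

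A sharp distribution-free constant was known for one bit. Hoefer and Schewior [7] related one-bit tests of i.i.d. values to the Hill–Kertz constant [8], [9]. For nonidentical values, the order-selection prophet inequality yields a one-bit scheduler. Its constant rose from $0.7251$ [10] to $0.7258$ [11], and was shown in 2026 to equal the Hill–Kertz constant by Peng and Tang [12], Singhal [13], and Li [14]. These arguments use one threshold per user. With several thresholds, a cell of the quantizer has two endpoints, and the problem is no longer a stopping problem.

In this paper, we find the exact constant for every $L$. We borrow from [10]–[12] the use of independent random priority times, a guarantee for each user separately, and a local rule that divides the priorities among the users. The new ingredients are the eigenvalue problem, a matching dual solution, and the treatment of cells that contain both high and low values. We also use the slots in which nobody reports to repay the loss caused by large users. The proofs require only evaluations of explicit elementary functions and integrals.

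Section II gives the model, and Section III defines $\Gamma_L$. Section IV presents the scheduler, and Section V the converses. Section VI lists numerical values, and Section VII concludes.

## II. System Model

A base station (BS) selects one of $n\ge2$ users in each slot. The CDF values $U_i$ of their SNRs are independent and uniform on $[0,1]$, with any atoms split at random. The rate $R_i(U_i)\ge0$ is nondecreasing and integrable. If $I$ is the selected user, the throughput of user $i$ is $\mathbb E[R_i(U_i);I=i]$ and its CAR is $\Pr\{I=i\}$. As in [3], the selected user is credited with its actual rate. We count only the feedback used for selection.

An *index scheduler* has full feedback and selects $I^*=\arg\max_i z_i(U_i)$, where each $z_i$ is strictly increasing. CS with weights $w_i$ uses $z_i(u)=u^{1/w_i}$.

In an *$L$-level scheduler*, the users simultaneously send one of $L$ symbols, one of which is silence. A symbol may depend on the user's own channel and on randomness shared with the BS. The BS selects a user from the symbols. The design may depend on all channel statistics. The *overhead* is the expected number of users who are not silent.

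## III. The Limiting Constant

Let $m=L-1$.

**Definition 1.** A *design* is a number $\Gamma$ and a continuous decreasing function $y$ on $[0,m]$, extended by $y(t)=1$ for $t\le0$, such that
$$
S(r)=\exp\int_{r-1}^{r}\ln y(t)\,dt,\qquad
\Gamma y(t)=\int_t^{(t+1)\wedge m}S(r)\,dr\qquad(0\le r,t\le m). \tag{1}
$$

Write $Q=-\ln y$ and $\kappa(r)=Q(r)-Q(r-1)$, so that $S'=-\kappa S$. Then
$$
1-S(m)=\int_0^m\kappa S\,dr=\Gamma\int_0^m y\,dQ=\Gamma .
$$

To bound a design, put $d_0=1/27$ and
$$
\bar S(d)=\begin{cases}(10/9)^2(d/d_0)^{1/5},&d\le d_0,\\ (1+3d)^2,&d\ge d_0,\end{cases}
\qquad \bar y(d)=\int_{(d-1)^+}^d\bar S .
$$

**Lemma 1.** There is a design with $y'<0$ on $(0,m)$ for which $y(t)/\bar y(m-t)$ is nondecreasing. It satisfies
$$
\kappa(m-d)\le\frac{6}{1+3d}\quad(d\ge d_0),\qquad
\frac{S(m-d)}{S(m)}\le1.046(1+3d)^2. \tag{2}
$$

*Proof:* See Appendix A.

We denote its $\Gamma$ by $\Gamma_L$. Theorems 1 and 2 show that this number does not depend on which such design is chosen.

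We will use
$$
\chi(x)=\frac{e^x-1}{x},\qquad \phi(x)=\frac{x}{1-e^{-x}},\qquad k=(\ln\chi)'.
$$

**Property 1.** The function $\chi$ is log-convex, while $\phi$ and $1/\chi$ are convex. For $x,x'\ge0$,
$$
\phi(x)=1+xk(x)\le e^{x/2}\le\chi(x),\qquad k(0)=\tfrac12,\qquad 0\le k'\le\tfrac1{12},
$$
$$
\phi(x+x')\le\phi(x)\phi(x'),\qquad \chi(x)\chi(x')\le\chi(x+x').
$$

These standard facts follow from $\chi(x)=\int_0^1e^{xv}dv$ and $\phi(x)=e^x/\chi(x)=1/\chi(-x)$.

**Property 2.** Let $\Lambda^*(t)=\ln[\bar y(1)/\bar y(1-t)]$ and $\Lambda^\dagger(x)=\ln[\bar y(2-x)/\bar y(1)]$. For $t,x\in[0,1)$, Lemma 1 gives
$$
Q(m-1+t)-Q(m-1)\le\Lambda^*(t),\qquad Q(m-1)-Q(m-2+x)\le\Lambda^\dagger(x).
$$
The function $\Lambda^*$ is convex, since $\bar S$ is log-concave. With $c(x)=x-\frac13\sqrt{6x-1}$, direct evaluation gives the following bounds.

| Quantity | Upper bound |
|---|---|
| $\Lambda^*(1/3)$, $\Lambda^*(1/2)$ | $0.886$, $1.462$ |
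| $(\Lambda^*)'(1/2)$, $(\Lambda^*)'(2/3)$ | $3.86$, $5.17$ |
| $\int_0^1\Lambda^*$, $\frac12\int_{1/3}^1\Lambda^*$ | $1.85$, $0.855$ |
| $\int_{1/3}^1\Lambda^\dagger$, $\int_{1/3}^1c'\Lambda^\dagger$ | $0.4$, $0.1245$ |

## IV. Throughput, Fairness, and Overhead

**Theorem 1.** Fix $L\ge2$ and an index scheduler with CARs $\alpha_i$. There is an $L$-level scheduler with the following properties.

1. For every $i$ and $u$,
$$\Pr\{I=i,\ U_i\ge u\}\ge\Gamma_L\Pr\{I^*=i,\ U_i\ge u\}.$$
Hence each user keeps at least the fraction $\Gamma_L$ of its throughput, for every rate function.
2. Its CARs are $\Gamma_L\alpha_i+(1-\Gamma_L)\omega_i$ for a probability vector $\omega$. For CS they are exactly $\alpha_i$.
3. Its overhead is at most $-\ln(1-\Gamma_L)$.

### A. Threshold Design

Let $G$ be the CDF of $\max_j z_j(U_j)$. Define the *level* $V_i\in[0,m]$ by $y(V_i)=G(z_i(U_i))$. Small levels are good. Put $\Lambda_i(t)=-\ln\Pr\{V_i>t\}$. Since $G(\max_jz_j(U_j))$ is uniform,
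$$
\sum_i\Lambda_i=Q,\qquad \Pr\{I^*=i,\ V_i\le\tau\}=\int_0^\tau y\,d\Lambda_i .
$$
In particular, each $\Lambda_i$ is absolutely continuous and $d\Lambda_i\le dQ$. Define
$$
H_i(r)=\int_{r-1}^r\Lambda_i,\qquad Y_i=\Lambda_i-H_i,\qquad
b_i(t)=t+\int_{m-2/3}^{t\vee(m-2/3)}\bigl(\phi(Y_i)-1\bigr).
$$

User $i$ and the BS share an offset $O_i$. The offsets are independent and uniform on $[0,1]$. Let $W_i$ be the smallest number $O_i+j$, $j\in\{0,\dots,m\}$, that is at least $b_i(V_i)\wedge m$. The user reports $j$ if $j<m$ and is silent otherwise. This uses $L$ symbols, and the BS always learns $W_i$. Given $V_i$, the variable $W_i$ is uniform on a unit interval starting at $b_i(V_i)\wedge m$.

### B. Selection Rule

Put
$$
g_i=0.534\int_{1/3}^1c(x)\,d\Lambda_i(m-2+x),\qquad
\omega_i^0=0.53\int_{m-1}^m\min(m-t,\tfrac23)\,d\Lambda_i(t)+1.35g_i .
$$
Integration by parts and Property 2 give
$$
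\sum_i g_i\le\tfrac1{15},\qquad \sum_i\omega_i^0\le1.06(0.855)+0.09<1 .
$$
Choose positive $\omega_i\ge\omega_i^0$ that sum to one. For CS we have $\Lambda_i=\alpha_iQ$, and we take $\omega_i=\alpha_i$.

For $r>m$, extend $H_i(r)=H_i(m)+\omega_i(r-m)$ and $S(r)=S(m)e^{-(r-m)}$. Then $\sum_iH_i=-\ln S$ throughout. The BS maps $W_i$ monotonically to a time $T_i$ with
$$
\Pr\{T_i>r\}=e^{-H_i(r)},
$$
and selects the user with the smallest time. Given $T_i=r$, user $i$ wins with probability $\rho_i(r)=S(r)e^{H_i(r)}$, which is nonincreasing in $r$.

### C. Throughput Analysis

Fix a user and $\tau<m$, and drop the user index. Call $V\le\tau$ *high* and $V>\tau$ *low*. Set $\Lambda_\tau(t)=\Lambda(t\wedge\tau)$ and, for $r\le m$,
$$
a(t)=\Lambda(\tau)-\Lambda_\tau(t),\qquad D(r)=\int_{r-1}^ra,\qquad B(r)=\int_{r-1}^r(\Lambda-\Lambda_\tau).
$$
In this subsection and in Appendices B and C, we divide all probabilities by $e^{-\Lambda(\tau)}$ and call them *masses*.

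Let $p(w)$ be the high mass with $W>w$, and let $q(w)$ be the low mass with $W\le w$. The event $T\le r$ is $W\le w(r)$, where
$$
1+p(w(r))-q(w(r))=e^{D(r)-B(r)}.
$$
For comparison, move every low value to level $m$. Let $w_0(r)$ be the smallest nonnegative solution of
$$
1+p(w_0)-(w_0-m)^+=e^{D(r)}.
$$
Put $u(r)=(w_0(r)-m)^+$ and $X(r)=p(w(r))-p(w_0(r))$.

By (1), the target $\Gamma\int_0^\tau y\,d\Lambda$, expressed as a mass, equals $\int_0^m e^{-B}\rho\,(-de^{D})$. Integration by parts shows that the winning high mass exceeds this target by
$$
\Bigl[\int_0^m(1-e^{-B})\rho\,(-de^D)-\int_0^mX\,(-d\rho)\Bigr]
+\Bigl[\mathcal F-\int_0^m\rho\,du\Bigr], \tag{3}
$$
where
$$
\mathcal F=e^{\Lambda(\tau)}\mathbb E[\rho(T)\wedge\rho(m);V\le\tau]-\rho(m)\bigl(p(0)-p(w_0(m))\bigr).
$$
The first bracket accounts for cells shared by high and low values. The second compares the value of being selected while silent with the cost of running out of report symbols.

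**Lemma 2.** The first bracket in (3) is nonnegative. Moreover, the mass with $W>w_0(m)$ is at least $e^{D(m)-B(m)}$.

**Lemma 3.** The second bracket in (3) is nonnegative.

*Proof:* See Appendices B and C.

*Proof of Theorem 1:* The lemmas prove part 1 for the events $\{V_i\le\tau\}$ with $\tau<m$. Up to a null set, an event $\{U_i\ge u\}$ either has this form or contains $\{V_i<m\}$. The index scheduler almost surely never selects a user at level $m$, so part 1 follows.

Next, $\Pr\{I=i\}=\int_0^\infty S\,dH_i=\Gamma\alpha_i+(1-\Gamma)\omega_i$, which is part 2.

Finally, $b_i(t)\ge t$ and Jensen's inequality show that user $i$ is silent with probability at least $e^{-H_i(m)}$. The overhead is therefore at most $\sum_iH_i(m)=-\ln(1-\Gamma)$. ∎

**Corollary 1.** The closure of the $L$-level throughput region contains $\Gamma_L$ times the full-feedback throughput region.

*Proof:* The region is convex by time sharing, and downward closed if throughput may be discarded. For weights $\theta_i\ge0$, apply Theorem 1 to $z_i(u)=\theta_iR_i(u)+\varepsilon u$ and let $\varepsilon\to0$. The separating hyperplane theorem finishes the proof. ∎

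## V. Converse Results

**Theorem 2.** For every $L\ge2$ and $\varepsilon>0$, there is a system of i.i.d. users in which every $L$-level scheduler has sum throughput below $(\Gamma_L+\varepsilon)$ times that of equally weighted CS.

*Proof:* See Appendix D.

**Theorem 3.** Even with unlimited alphabets, overhead at most $\mu$ cannot guarantee more than the fraction $1-e^{-\mu}$ of the CS throughput.

*Proof:* Let each rate be $1$ with probability $K/n$ and $0$ otherwise. The CS sum throughput tends to $1-e^{-K}$ as $n\to\infty$.

Condition on the shared randomness. Let $r_i$ be the report probability of user $i$, and let $p_i$ be the probability that its posterior mean rate exceeds $\delta$. Then $p_i\le K/(n\delta)\le\frac12$ for large $n$. Also $p_i\le r_i$: either silence has posterior mean at most $\delta$, or $r_i\ge\frac12$. Thus the conditional sum throughput is at most
$$
\delta+1-e^{-\sum_i r_i}+K^2/(n\delta^2).
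$$
Apply Jensen's inequality, and let $n\to\infty$, $\delta\to0$, and $K\to\infty$ in that order. ∎

**Remark 1.** Theorem 1 attains the best throughput factor for its alphabet and the least overhead for that factor. It also shows that the bound $-\ln p$ of [3] is attainable with $L$ symbols when $p=1-\Gamma_L$.

**Remark 2.** Reading rates as bidders' values, $\Gamma_L$ is the exact worst-case fraction of optimal welfare with $L$ simultaneous messages per bidder, over all numbers of bidders and all independent priors.

## VI. Numerical Results

For $L=2$, equation (1) gives $S=1-\Gamma+\Gamma y(1-\ln y)$ and hence
$$
\int_0^1\frac{dy}{\Gamma^{-1}-1+y(1-\ln y)}=1 .
$$
This is Kertz's equation [9]. Thus $\Gamma_2\approx0.7454$, with about $1.37$ reports per slot. A coarse iteration of (1) suggests $\Gamma_3\approx0.92$. This last figure is not certified and is not used in any proof.

## VII. Conclusions

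For every alphabet size, equation (1) determines the exact worst-case cost of quantized feedback in opportunistic scheduling. The worst case is a large population of identical users. The same factor is available to every user in every heterogeneous system, with optimal overhead and, for CS, unchanged access ratios. The result concerns worst-case statistics, and a particular fading law may allow a larger factor.

## Appendix A: Proof of Lemma 1

We first show that
$$
\ln[\bar y(d+1)/\bar y(d)]\le\bar S'(d)/\bar S(d). \tag{4}
$$
Put $z=1+3d$ and $\delta=271/6561-250/6561<0.0033$. Then $\bar y(d+1)\le z^2+3z+3$, and $\bar y(d)=(z^3-1)/9-\delta$ for $d_0\le d\le1$. Let $\Psi(z)=(z^2+3z+3)e^{-6/z}$.

*Case $d\le d_0$.* The left side of (4) is at most $5.3+1.2\ln(d_0/d)$, which is at most $1/(5d)$.

*Case $d\ge1$.* Here $\bar y(d)\ge z^2-3z+3-\delta\mathbf 1\{z\le37/9\}$. With $x=6/z$,
$$
z^2-3z+3-\Psi(z)=z^2e^{-x}\sum_{j\ge5}\frac{(j-3)(j-4)x^j}{12\,j!}.
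$$
This is positive, and its first term exceeds $0.03$ on $[4,37/9]$.

*Case $d_0\le d\le1$.* We need $f(z)=(z^3-1)/9-\Psi(z)\ge\delta$ on $[10/9,4]$. The derivative $f'$ has the sign of
$$
\ln\frac{z^4e^{6/z}}{3(2z^3+9z^2+18z+18)},
$$
whose derivative has the sign of $z^3-18$. Hence $f$ has at most one interior local minimum. Since $-0.026<f'(3.4)<0<f'(3.5)$, that minimum lies in $[3.4,3.5]$, where $f'>-0.03$. Now $f(3.4)>0.016$, $f(10/9)>0.007$, and $f(4)>0.08$. This proves (4).

Consider the closed convex set of continuous nonincreasing $y$ with $y(0)=1$ and $y(t)/\bar y(m-t)$ nondecreasing. Map $y$ to
$$
t\longmapsto\int_t^{(t+1)\wedge m}S\Big/\int_0^1S .
$$
By (4), $S(r)/\bar S(m-r)$ is nondecreasing. Its $\bar S$-weighted average over the moving window is then nondecreasing, so the set is invariant. The bound $y(t)\ge\bar y(m-t)/\bar y(m)$ makes the map continuous, and its image is uniformly Lipschitz. Schauder's theorem gives a design.

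Clearly $y'<0$ on $(m-1,m)$. At an earlier point, $y'(t)=0$ means $S(t)=S(t+1)$, so $y$ is constant on $[t,t+1]$. Iterating gives a contradiction.

Inequality (4) gives the first bound in (2). For $d<d_0$, the bound $6/(1+3d)$ on $\kappa$ is exceeded by at most $1.2\ln(d_0/d)$. This gives the second bound, since $e^{1.2/27}<1.046$. ∎

## Appendix B: Proof of Lemma 2

### A. Reduction to One Low Value

Let $F$ be the law of $V$ given $V>\tau$, and let $\langle x\rangle$ be $x$ clipped to $[0,1]$. Then
$$
1-e^{-B(r)}\ge\int\langle r-\sigma\rangle F(d\sigma),\qquad
q(w)-(w-m)^+\le\int\langle w\wedge m-b(\sigma)\rangle F(d\sigma), \tag{5}
$$
where the first inequality is Jensen's. Since $b(\sigma)\ge\sigma$, the mass with $W>w_0(m)$ is at least $e^{D(m)}-(1-e^{-B(m)})\ge e^{D(m)-B(m)}$. This is the second assertion.

If $w(r)\ge w_0(r)$, then $X(r)\le0$. Otherwise,
$$
X\le q(w_0)-(w_0-m)^+-e^D(1-e^{-B}).
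$$
In both cases $X\le\int X_\sigma F(d\sigma)$, where
$$
X_\sigma(r)=\bigl[w_0(r)\wedge m-b(\sigma)-e^{D(r)}(r-\sigma)^+\bigr]^+\mathbf 1\{r<\sigma+1\}.
$$
For the rest of this appendix, replace $b$ by the function built from $\Lambda_\tau$. It is no larger than $b$ and agrees with $b$ up to $\tau$. Thus $p$ is unchanged and $X_\sigma$ can only increase.

### B. A Bound on the Displacement

Fix $r$, write $D=D(r)$, and put $\sigma'=\sigma\wedge r$ and $\delta=r-\sigma'$. On $[r-1,r]$, let $\zeta(t)=\phi(D-a(t))$. Convexity and the definition of $\phi$ give
$$
Z:=\int\zeta\ge1,\qquad \int(e^a-e^D)\zeta=e^D\int(a-D)=0 .
$$
Set
$$
\hat e=\max_{r-1\le t\le\sigma'}\int_t^{\sigma'}(\zeta-b'),\qquad
\hat w=b(\sigma')+\phi(D)\delta+\hat e .
$$
The map $t\mapsto\hat w-\int_t^r\zeta$ is at least $b(t)$ for $t\le\sigma'$, and $a=0$ after $\sigma$. Hence the average of $e^{a\circ b^{-1}}$ on $[\hat w-Z,\hat w]$ is at most $e^D$. By monotonicity, so is its average on $[\hat w-1,\hat w]$. When $\hat w\le m$, the latter average is $1+p(\hat w)$. Therefore $w_0(r)\wedge m\le\hat w$.

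Let $\ell=\min(1,m-r+\frac13)$ and $s=1-\ell$. Let $\xi$ be the measure $d\Lambda_\tau(r-1+x)$ on $0\le x\le\ell$. By (2), its total mass is at most $2$. Put
$$
M_j=\ell\int(x/\ell)^jd\xi,\qquad \bar k=k(M_1)\le\tfrac12+\tfrac\ell6 .
$$
We have $D-a(t)\le\int_{r-1}^t(v-r+1)\,d\Lambda_\tau(v)$. The part of $\hat e$ from times before $m-\frac23$ is therefore at most $\bar k\int x(\ell-x)\,d\xi$. At later times, the definition of $b$ and $\phi'\ge\frac12$ give $b'(t)-\zeta(t)\ge\frac12(r-t)\xi[0,\ell]$. Also,
$$
e^D-\phi(D)\ge D/2\ge\tfrac12\int x\,d\xi,\qquad
\tfrac14(s^2-\delta^2)^++\tfrac12x\delta\ge\tfrac14s\min(s,2x).
$$
Combining these bounds gives
$$
X_\sigma(r)\le[E(r)-(\sigma-r)^+]^+,\qquad
E(r)=\Bigl[\int\bigl(\bar kx(\ell-x)-\tfrac14s\min(s,2x)\bigr)d\xi\Bigr]^+. \tag{6}
$$

### C. Paying for the Displacement

We claim that
$$
\rho(r)-\rho(t)\le\int_t^m\rho\,(-de^D)\qquad\text{for }r<t<r+E(r). \tag{7}
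$$
If $\ell\le0.45$, the integrand in (6) is nonpositive and there is nothing to prove. Assume $\ell>0.45$, and put $c_0=10/27$. Then $E\le\ell^2/3\le\ell-c_0<m-r$.

The function $\Theta=\rho e^D$ is a constant multiple of $Se^B$. By (2),
$$
\Theta(r+x)\ge\Theta(r)(1-x/\ell)^2\qquad(0\le x\le\ell-c_0).
$$
Put $M=M_1-M_2$, so that $\bar kM\le\frac13$. Concavity of $2v-v^2$ gives, when $E>0$,
$$
1-(1-E/\ell)^2\le\Bigl(1+\frac{M_1}{6}\Bigr)M-\frac{M^2}{4}-\int\frac{s\min(s,2x)}{3\ell}\,d\xi .
$$
Moreover,
$$
\frac{M_1M}{6}-\frac{M^2}{4}=\frac{2MM_2-M^2}{12}\le\frac{M_2^2}{12}\le\frac{M_1M_3}{12}\le\frac{M_3}{6}.
$$
On the other hand, $-D'(r+x)\ge\xi(x,\ell]$, so
$$
\frac1{\Theta(r)}\int_r^m\Theta\,(-dD)\ge M+\frac{M_3}{3}
-\int_{x>\ell-c_0}\frac{c_0^3-(\ell-x)^3}{3\ell^2}\,d\xi .
$$
For $x>\ell-c_0$, we have
$$
c_0^3-(\ell-x)^3\le\tfrac12x^3+\ell s\min(s,2x).
$$
Indeed, if $2x\le s$, then $\ell<0.59$ and the left side is at most $3c_0^2x\le2\ell sx$. If $2x\ge s$, use $c_0^3<0.07\le\frac12(\ell-c_0)^3+\ell(1-\ell)^2$.

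It follows that $\Theta(r)-\Theta(t)\le\int_r^m\Theta\,(-dD)$. Since $D\ge0$,
$$
\rho(r)-\rho(t)\le\int_r^te^D(-d\rho)=\Theta(r)-\Theta(t)-\int_r^t\Theta\,(-dD),
$$
which proves (7).

By (6), Fubini's theorem, and (7),
$$
\int_0^mX_\sigma(-d\rho)\le\int_\sigma^m\!\int_t^m\rho\,(-de^D)\,dt=\int_0^m\langle r-\sigma\rangle\rho\,(-de^D).
$$
The last step uses that $D$ vanishes after $\tau+1$. Integrate over $F$ and apply (5). ∎

## Appendix C: Proof of Lemma 3

Put $\beta=\Lambda(\tau)-\Lambda(m-1)$. If $\beta\le0$, then $u(r)=0$, and $\mathcal F=0$ by Lemma 2. Assume $\beta>0$.

Write $D=D(m)$, $B=B(m)$, and $h=\beta-D\le1.85$. We measure levels by $t\in[0,1]$ from $m-1$. A last threshold at $t$ has offset $u=b(m-1+t)-m+1\ge t$. Define
$$
j(t)=\int_t^1(\beta-a),\qquad \pi(u)=\int_0^u(e^a-1)\,du,\qquad N=1+\pi(1).
$$
The function $j$ is concave, and $j(t)=\int\min(1-t,1-v)\,d\Lambda_\tau(v)$. Jensen's inequality gives $N>e^D$. With $u_0=u(m)>0$, the high mass left after $w_0(m)$ is
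$$
P=\pi(1)-\pi(u_0)=e^D-1+u_0 .
$$
Let $\hat u$ and $\hat t$ be the means of $u$ and $t$ under $d\pi/P$ on $[u_0,1]$. Put
$$
\Omega_0=\tfrac12\int_0^1\min(1-v,\tfrac23)\,d\Lambda_\tau(v),\qquad \omega_0=1.06\Omega_0+1.35g .
$$
Then $\omega\ge\omega_0+1.06B/3$. Property 2 gives $\Lambda^*(t)\le2.66t$ on $[0,\frac13]$. Hence
$$
\Omega_0\ge\max(h/3,\ h/2-0.074). \tag{8}
$$

### A. A Pointwise Bound

On the high levels, $Y=Y_{\rm old}+D+j-a$, where $Y_{\rm old}(t)=\int_0^1(x-t)^+d\Lambda(m-2+x)$. Set $\psi=\phi(Y_{\rm old})$ for $t>\frac13$ and $\psi=1$ otherwise.

For $t>\frac13$, Property 2 gives $Y_{\rm old}\le0.4$, so $\psi-1\le0.534Y_{\rm old}$. Also $\int_{1/3}^t(x-v)^+dv\le c(x)t$ for $x\ge\frac13$. Thus $\int_0^t(\psi-1)\le gt$. Property 1 and the monotonicity of $a$ now give
$$
d\pi\le\chi(D+j(t))\,a\psi\,dt,\qquad \int_0^1a\psi\,dt\le(1+g)D. \tag{9}
$$

### B. The Cost

Put $s=\beta/8+g$ and $\lambda=1.046(1+3s+3s^2)$. We show that
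$$
J:=\ln N-D\le j((1-s)^+)\le\beta s,\qquad \int_0^m\rho\,du\le\rho(m)\lambda u_0. \tag{10}
$$
For $s\ge1$, the first bound follows from $N\le e^\beta$. Otherwise let $a_1=a(1-s)$, $\beta_1=\beta-a_1$, and $D_1=\int(a-a_1)^+$. Apply (9) with $\tau$ truncated at $1-s$. This gives
$$
N\le e^{a_1}\bigl[1+(1+g)\chi(\beta_1)D_1\bigr].
$$
We use Hoeffding's inequality $\ln[1+x(e^v-1)]\le xv+v^2/8$, which also holds for $x>1$ by Bernoulli's inequality. It yields
$$
\ln N\le a_1+D_1+\beta_1s=D+j(1-s).
$$

For the second bound, use the variable $v=D(r)-D\in[0,J]$. Since $D(m-d)-D\ge j(1-d)$ and $j$ is concave, the corresponding time satisfies $m-r\le(s\wedge1)v/J$. Also
$$
\rho(r)\le\rho(m)e^{-v}S(r)/S(m),\qquad |du|=e^{D+v-a}\,dv .
$$
As $v$ increases, $S(r)$ increases and $e^{-a}$ decreases. Chebyshev's integral inequality and (2) prove (10).

### C. The Gain

Order the silent mass by offset. Its high fraction is nonincreasing. By Lemma 2, all mass up to offset $u_0$ has $T\le m$, and the remaining mass $N_1$ is at least $e^{D-B}$. At relative position $z\in[0,1]$ within that remaining mass,
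$$
\rho(T)\wedge\rho(m)\ge\rho(m)(1-z)^{1/\omega-1}.
$$
The position of the high mass is a mixture of uniform laws on intervals $[0,z_0]$. For $K\ge1$,
$$
\frac{1-(1-z_0)^K}{z_0}\ge1+\min(1,K-1)(1-z_0).
$$
Its mean position is $(\hat u-u_0+P/2)/N_1$. Taking $K=1/\omega$, we obtain
$$
\frac{\mathcal F}{\rho(m)P}\ge\omega+\min(\omega,1-\omega)\bigl[1-(2-\Phi)e^B\bigr]^+,\qquad
\Phi=1+(1+u_0-2\hat u)e^{-D}\ge1. \tag{11}
$$
It remains to show that the right side is at least $\lambda u_0/P$.

### D. The Case $D\ge1$

By concavity and (9), $P/(1-u_0)\le\pi(1)\le(1+g)\chi(\beta)D$. Rearranging gives
$$
\frac{\lambda u_0}{P}\le\frac{\lambda e^{-D}}{1+g}\Bigl(g+1-\frac{\chi(D)}{\chi(D+h)}\Bigr). \tag{12}
$$
For fixed $h$ and $g$, the logarithmic derivatives in $D$ of $\lambda$ and of the last factor are at most $3/8$ and $1/6$. We may therefore take $D=1$.

By concavity, $1-\chi(1)/\chi(1+h)$ is at most $0.582h$ and at most $0.031+0.46h$. Use the first bound for $h\le0.25$ and the second otherwise. The resulting bound in (12) is convex in $g$. It is also convex in $h$ on each interval between consecutive columns below. On those intervals, the lower bound on $\omega_0$ from (8) is linear. Each entry compares the two bounds.

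| | $h=0$ | $h=0.25$ | $h=0.444$ | $h=1.85$ |
|---|---|---|---|---|
| $g=0$ | $0\le0$ | $.087\le.088$ | $.149\le.156$ | $.832\le.902$ |
| $g=1/15$ | $.041\le.090$ | $.140\le.178$ | $.210\le.246$ | $.961\le.992$ |

Thus $\lambda u_0/P\le\omega_0\le\omega$.

### E. The Case $D<1$

Here $\beta\le2.85$. Let $t_0$ be the level with offset $u_0$, and put $A_0=\int_0^{t_0}a$. Divide (9) by $\chi(D+j)$, integrate beyond $t_0$, and apply Jensen's inequality. This gives
$$
(1+g)u_0+\chi(D)A_0\le P\Bigl(g+1-\frac{\chi(D)}{\chi(D+j(\hat t))}\Bigr)\le P\bigl(g+k(D)j(\hat t)\bigr). \tag{13}
$$

*Step 1: $u_0\le\frac13$ and $A_0\ge\frac23\beta u_0$.* Concavity of $\pi$ gives $u_0\le1-e^{-J}$. By (10), this is below $\frac13$ when $\beta\le1.5$.

Suppose $\beta>1.5$ and $u_0>\frac13$. With $z=1/\chi(\beta)$, inequality (9) and $e^D\ge eD$ imply
$$
\tfrac13(\beta-\tfrac49+z)\le A_0+zu_0\le\tfrac{16}{15}D-z(e^D-1)\le\max\{z,\ \tfrac{16}{15}-(e-1)z\}.
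$$
This is impossible, because $z<0.44$ and the convex function $\beta+(3e-2)/\chi(\beta)$ has minimum above $3.87$.

Thus $t_0=u_0$ and $A_0/u_0\ge\beta-\frac43u_0$. This is at least $\frac23\beta$: use $u_0\le\beta s$ if $\beta\le\frac43$, and $u_0\le\frac13$ otherwise.

*Step 2: the value of ordering the offsets.* We have $Y\le Q+\ln S=\ln(\Gamma Q')\le\ln(\Lambda^*)'$. Property 2 therefore bounds $b'$ by $1.83$ on $[\frac13,\frac12]$ and by $2.04$ on $[\frac12,\frac23]$. Consequently $u\le\frac32t$ whenever $u\le1$.

With $f_0=\max(1,\frac32(1-\hat t))$, it follows that $\Phi\ge1+2e^{-D}(f_0-1)$. Set
$$
\theta=\max\Bigl(1,\frac{3}{2(1+e^{-D})}\Bigr),\qquad f=\max(1,f_0/\theta),\qquad \Omega=\frac{j(\hat t)}{2\theta}\le\frac h2 .
$$
Then $\Phi\ge f$ and $\Omega\le\frac12\int\min(1-v,\frac23f)\,d\Lambda_\tau(v)$. Since
$$
\Lambda^*(1-\tfrac23x)\le0.887(3-2x)\le0.887/x\qquad(1\le x\le\tfrac32),
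$$
we obtain
$$
\Omega\le f\Omega_0,\qquad \Omega\le\Omega_0+0.296\ln f. \tag{14}
$$

*Step 3: a bound on the cost.* We claim that
$$
\lambda u_0/P\le1.06\Omega+1.35g. \tag{15}
$$
Put $\Delta=1+g+\frac23\beta\chi(D)$ and $\vartheta=2k(D)\theta$. By (13), it suffices to prove
$$
g(1.35\Delta-\lambda)+\Omega(1.06\Delta-\vartheta\lambda)\ge0 .
$$
We use
$$
\lambda\le1.046+3.35g+0.445\beta+0.05\beta^2\le1.27+0.59\beta .
$$
For $D\le\ln2$, we have $\vartheta\le1+D/6$ and $\chi(D)\ge1+D/2$. For $\ln2\le D\le1$, we have $\vartheta\le1+0.29D$ and $\chi(D)\ge1+0.63D$. In both ranges, expansion with $\beta=D+h$ gives
$$
1.35\Delta-\lambda\ge0.17+0.31h,\qquad 1.06\Delta-\vartheta\lambda\ge0.119h-2.08g .
$$
If the second bound is negative, use $\Omega\le h/2$. The required expression is then at least $0.17g-0.73gh+0.0595h^2$, which is nonnegative for $g\le\frac1{15}$. This proves (15).

We also have
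$$
\lambda u_0/P\le0.68. \tag{16}
$$
For $h\le1.1$, this follows from (15). For $h>1.1$, use $D\ge\int_0^{1/2}(\beta-\Lambda^*)\ge\beta/2-0.366$. It gives $D\ge0.368$ and $\beta\ge1.468$. The first inequality in (13) then yields
$$
\frac{\lambda u_0}{P}\le\frac{\lambda}{1+g+1.2(\beta-\frac49)}\Bigl(\frac{16}{15}-\frac{\chi(1)}{\chi(2.85)}\Bigr)\le0.885\times0.767<0.68 .
$$
The first factor increases in $g$ and is quasiconvex in $\beta$, so only the two endpoints in $\beta$ need evaluation.

*Step 4: comparison with the gain.* By (14) and (15),
$$
\lambda u_0/P\le\min(f\omega_0,\ \omega_0+0.32\ln f).
$$
If $B\ge\ln f$, this is at most $\omega$. If $\omega>0.68$, use (16). In the remaining cases,
$$
1-(2-\Phi)e^B\ge fe^{-B}-1\ge\ln f-B>0 .
$$
For $\frac12<\omega\le0.68$, the right side of (11) is at least
$$
\omega_0+1.06B/3+0.32(\ln f-B)\ge\omega_0+0.32\ln f .
$$
For $\omega\le\frac12$, it is at least $(\omega_0+1.06B/3)fe^{-B}$. This expression is log-concave in $B$, and it is large enough at both $B=0$ and $B=\ln f$. ∎

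## Appendix D: Proof of Theorem 2

### A. The Extremal Rate Function

Let $\nu$ be the probability measure consisting of $-dS$ on $[0,m)$ and an atom $S(m)$ at $m$. We seek a bounded nonincreasing $v\ge0$ satisfying
$$
A(t)=1+\int_0^tv\,dQ,\qquad
\mu(r)=\frac{A(r)-A(r-1)}{\kappa(r)},\qquad
v(t)=\frac{\int_{[t,t+1]}\mu\,d\nu}{\nu[t,t+1]}, \tag{17}
$$
where $A(t)=0$ for $t<0$ and $\mu(m)=0$.

Iterate (17) from $v=0$. The iterates $v_j$ increase with $j$ and are nonincreasing in $t$. They satisfy $v_{j+1}=\mathcal Lv_j+$ a bounded term, where $\mathcal L$ is the averaging operator in (17).

If $v_j(0)\to\infty$, Helly's theorem gives a pointwise limit $w$ of a subsequence of $v_j/v_j(0)$, with $w(0)=1$ and $w\le\mathcal Lw\le1$. Whenever $w(t)=1$, we must have $t<m-1$, because of the atom, and $w=1$ on $[t,t+1)$. Iteration is contradictory. Hence the iterates converge to a bounded solution.

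For $t$ near $m$, (17) and $Q'=O(1/(m-t))$ give $v(t)=O\bigl((m-t)\ln\frac1{m-t}\bigr)$. Thus $A(m)<\infty$. By (1),
$$
\int\mu\,d\nu=\Gamma\Bigl(1+\int vy\,dQ\Bigr). \tag{18}
$$

### B. A Bound for Every Quantizer

Put $\eta(r)=A(r-1)-\mu(r)Q(r-1)$. It is nonnegative and vanishes for $r<1$. Since $A$ is concave as a function of $Q$, the expression
$$
A(t)-\mu(r)Q(t)-\eta(r)
$$
is nonnegative for $r\in[t,t+1]$ and nonpositive elsewhere.

Let $K(t)$ be its integral against $\nu$ over $[t,t+1]$. The boundary terms vanish on differentiation, and (17) gives
$$
K'(t)=Q'(t)\int_{[t,t+1]}(v(t)-\mu)\,d\nu=0 .
$$
Thus $K$ is constant. For any $t_1,\dots,t_m$,
$$
\int\max\bigl\{0,\max_j(A(t_j)-\mu Q(t_j))\bigr\}\,d\nu\le\int\eta\,d\nu+mK=:C. \tag{19}
$$
Equality holds for $t_j=u+j-1$ with $0<u<1$.

Define $\sigma(x)=\nu\{\mu\le x\}$ and $\Xi(x)=\int(x-\mu)^+d\nu=\int_0^x\sigma$. Averaging the equality case over $u$ gives
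$$
C=\int_0^m\kappa(r)\,\Xi(\mu(r))\,dr=-\int_0^\infty\sigma\ln\sigma\,dx. \tag{20}
$$

### C. The Finite System

Give all $n$ users the rate function
$$
R(U)=v\bigl(Q^{-1}(n(1-U))\bigr)+n\mathbf 1\{1-U\le n^{-2}\}.
$$
The CS sum throughput is $\mathbb E\max_iR(U_i)$, which tends to $1+\int vy\,dQ$.

Consider any $L$-level scheduler. Reveal all randomization to the BS and condition on it. Let $M_i$ be the posterior mean rate given user $i$'s symbol. The sum throughput is at most $\mathbb E\max_iM_i$.

Fix $\delta>0$. Some symbol has probability at least $1/L$, so its posterior mean is at most $LA(m)/n\le\delta$ for large $n$. Hence at most $m$ symbols have posterior mean above $\delta$. Sort them by decreasing mean. Any event of probability $Q(t)/n$ carries expected rate at most $A(t)/n$. Applying this to the initial unions of the sorted cells, (19) gives
$$
n\,\mathbb E[\Xi(M_i);M_i>\delta]\le C .
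$$

Let $p_i(x)=\Pr\{M_i>x\}\le A(m)/(nx)$. Concavity of $1-e^{-z}$ yields
$$
1-\prod_i(1-p_i)\le1-\sigma+\sigma\ln\sigma+\sigma\sum_ip_i+\frac{A(m)^2}{nx^2}.
$$
Integrate over $x\ge\delta$ and use (20):
$$
\mathbb E\max_iM_i\le\delta+\int\mu\,d\nu+\frac{A(m)^2}{n\delta}.
$$
Choose $\delta$ small and then $n$ large. Equation (18) completes the proof. ∎
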